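\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\F}{\mathfrak F}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\E}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\ka}{\kappa}
\newcommand{\pl}{\partial}
\newcommand{\ga}{\gamma}
\newcommand{\al}{\alpha}
\newcommand{\sa}{\sigma}

\title{Boundary Conditions on Singular Manifolds\\ Without Exceptional Values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Weighted anisotropic Bessel potential and Besov spaces with normal boundary conditions and initial conditions are studied on cylinders over singular manifolds. They are shown to be retracts of spaces without such conditions, by maps which depend neither on the smoothness nor on the integrability or weight exponent. This yields interpolation theorems without exceptional values, for arbitrary functors and different integrability exponents. The joint range of the boundary and initial operators is determined for every order of smoothness at which they are defined, and a universal right inverse is constructed. The coefficients need only be multipliers of the trace spaces. The range is closed precisely at the non-exceptional values and, for H\"older coefficients, normality is necessary.
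\end{abstract}

\section{Introduction}

In \cite{A12} H.~Amann built a theory of weighted anisotropic Bessel potential and Besov spaces $\F_p^{s,\lambda}$, $\F\in\{H,B\}$, on cylinders $M\times J$ over singular manifolds. Here $J$ is the line or the half-line, one time derivative counts as $r$ space derivatives, and $\lambda$ is the exponent of the weight. His basic tool is a retraction theorem \cite[Theorem~9.3]{A12}, which reduces these spaces to Euclidean ones by maps not depending on $s$.

The theory leads up to two results on boundary value problems. They concern a normal system $\B=(\B_0,\dots,\B_N)$ of boundary operators of orders $r_0<\dots<r_N$ and the initial traces $\C=(\C_0,\dots,\C_\ell)$ of $u,\pl_tu,\dots,\pl_t^\ell u$. The first states that $\vec\B=(\C,\B)$ is a retraction onto the data satisfying the point-wise compatibility conditions \cite[Theorem~20.5]{A12}. The second states that the subspaces defined by $\vec\B u=0$ interpolate like the ambient spaces \cite[Theorems 21.3--21.5]{A12}. These theorems require H\"older coefficients, keep $p$ fixed, and exclude values of $s$ among
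\begin{equation}\label{exc}
r_i+1/p,\qquad r(j+1/p),\qquad s_{ij}:=r_i+1/p+r(j+1/p).
\end{equation}
Such values occur in practice. For the space $W_p^{2,1}$ of second order parabolic theory, $s_{00}=2$ means $p=3/2$ for the Dirichlet problem and $p=3$ for the oblique derivative problem. Moreover, every interpolation scale leading from $L_p$ to a space with boundary conditions passes through one of them.

We remove these restrictions. Our main result, Theorem~\ref{thm-R}, extends the retraction theorem to spaces with boundary and initial conditions. It provides a single pair of maps which makes $\F^{s,\lambda}_{p,\vec\B}$ a retract of the product of $\F_p^{s,\lambda}$ and a weighted $L_p$ space. It holds for all $p\in(1,\infty)$, all $\lambda$, and all real $s$ up to the bound set by the coefficients. The latter are only assumed to be multipliers of the trace spaces. Consequently (Theorem~\ref{thm-I}),
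\[
[\F^{s_0,\lambda_0}_{p_0,\vec\B},\F^{s_1,\lambda_1}_{p_1,\vec\B}]_\theta\doteq\F^{s_\theta,\lambda_\theta}_{p_\theta,\vec\B},\qquad 0<\theta<1,
\]
without exception, and there is a corresponding formula for every interpolation functor.

The same construction determines the range of $\vec\B$ for all $s$ and gives a right inverse independent of $s$, $p$, and $\lambda$ (Theorems \ref{thm-E} and~\ref{thm-CC}). At $s=s_{ij}$ a point-wise compatibility condition turns into an integral condition. As an example take $u\in W_3^{2,1}$ on the half-space $y>0$, with boundary value $g=b\cdot\nabla u$ and initial value $h$. The condition then reads
\[
\int_0^1\!\!\int_{\R^{m-1}}\bigl|g(x',y^2)-b(x',0)\cdot\nabla h(y,x')\bigr|^3\,dx'\,\frac{dy}{y}<\infty .
\]
Theorem~\ref{thm-O} shows that at these values the range is not closed in the product of the trace spaces, so that its norm has to be changed. It also shows that normality cannot be dispensed with.

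For compact domains with smooth data the exceptional values have a long history. Integral compatibility conditions were obtained by P.~Grisvard for $s\in r\mathbb N$ \cite{G66} and for $p=2$ \cite{G67}; also see \cite{LSU,LM}. Isotropic spaces with boundary conditions were interpolated, exceptional values included, by Grisvard \cite{G67,G69}, R.~Seeley \cite{Se}, and D.~Guidetti \cite{Gu}. The form of our integral conditions is theirs. Related results are due to J.~L\"ofstr\"om \cite{Lo} and, for abstract subspaces, to I.~Asekritova, F.~Cobos, and N.~Kruglyak \cite{ACK}.

More recent work has widened the setting but, as far as we know, has left the exceptional values aside. This applies to Amann's monograph \cite[Chapter~VIII]{A19} and to the weighted results of F.B.~Roodenburg \cite{Ro}, who lists the variation of $p$ among the open problems. R.~Denk and Roodenburg \cite[Theorem~1.2]{DR} exclude the critical compatibility case. V.~Los, V.~Mikhailets, and A.~Murach \cite{LMM}, who treat $p=2$ and smooth coefficients, define the data spaces at exceptional values by interpolation. We stay within the scales of \cite{A12}. Thus the mixed norms and the boundary weights of \cite{DR,Ro} are not considered here.

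The paper has the following further sections.

\medskip\noindent
\begin{tabular}{rlrl}
\ref{sec-S}&Spaces and Boundary Operators&\qquad\ref{sec-R}&The Universal Retraction Theorem\\
\ref{sec-M}&Estimates in Model Domains&\ref{sec-I}&Interpolation Theorems\\
\ref{sec-T}&Approximate Traces&\ref{sec-C}&Compatibility Conditions\\
\ref{sec-E}&Extension Operators&\ref{sec-O}&Optimality
\end{tabular}
\medskip

Sections \ref{sec-S} and~\ref{sec-M} fix the setting and collect the Euclidean estimates. The main idea appears in Section~\ref{sec-T}. No projection onto the kernel of $\B$ can serve for all $s$, since for small $s$ it would have to be the identity. Instead we record the boundary values of all mollifications of $u$. The boundary condition then says that this sequence lies in a weighted $\ell_p$ space, whether $s$ is below, at, or above the critical value. In Section~\ref{sec-E} we extend such sequences into the cylinder, one dyadic layer for each term. The main theorems follow in Sections \ref{sec-R}--\ref{sec-O}. Their proofs do not use Sections 18--21 of \cite{A12}.

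\section{Spaces and Boundary Operators}\label{sec-S}

All spaces are complex. We write $\doteq$ for equality up to equivalent norms, and $c$ for constants independent of the free variables and of the charts. A \emph{retraction} is a continuous linear map with a continuous linear right inverse, called a \emph{coretraction}. We assume throughout:
\begin{itemize}
\item $M$ is an $m$-dimensional singular manifold with singularity datum $(\rho,\mathfrak K)$, and $V$ is a bundle of vector-bundle-valued tensors over it, as in \cite[Section~4]{A12};
\item $\Gamma$ is a union of components of $\pl M$, and $J\in\{\R,\R^+\}$;
\item $r\in\mathbb N\setminus\{0\}$, \ $\lambda,\mu\in\R$, \ $1<p<\infty$, \ and $\F\in\{H,B\}$.
\end{itemize}

A \emph{model domain} $\D\subset\R^d$ is a product of lines and closed half-lines. Each coordinate has a weight $\nu_j$, equal to $1$ for space variables and to $r$ for time. Put $\delta_n\xi:=(2^{n\nu_j}\xi_j)$ and let $(\eta_i)_{i\ge0}$ be a Littlewood--Paley family for these dilations. Then $F^s_{p,q}(\R^d)$ is normed by $\|(2^{is}\eta_i*v)\|_{L_p(\ell_q)}$, and $H_p^s=F^s_{p,2}$, $B_p^s=F^s_{p,p}$. The spaces on $\D$ consist of the restrictions to its interior. Functions take values in finite-dimensional Hilbert spaces, which we do not indicate. We use the following standard facts \cite{A09,A19,Tr}.
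\begin{itemize}
\item[(E1)] $F^s_{p,1}\hookrightarrow\F_p^s\hookrightarrow F^s_{p,\infty}$ and $\pl^\al\in\cL(\F^s_p,\F_p^{s-\nu\cdot\al})$. Restrictions of test functions on $\R^d$ are dense in $\F^s_p(\D)$. For $j\in\mathbb N$, $H_p^{jr}$ is the anisotropic Sobolev space.
\item[(E2)] Let $\D=\R^+\times\D'$, where the first variable has weight $a$. If $s>a/p$, then the trace $\ga v:=v(0,\cdot)$ is continuous from $\F_p^s(\D)$ into $B_p^{s-a/p}(\D')$.
\item[(E3)] Let $s_\theta:=(1-\theta)s_0+\theta s_1$ and $1/p_\theta:=(1-\theta)/p_0+\theta/p_1$. Then $[\F^{s_0}_{p_0},\F^{s_1}_{p_1}]_\theta\doteq\F^{s_\theta}_{p_\theta}$. If $s_0\ne s_1$ or $\F=B$, then $(\F^{s_0}_{p_0},\F^{s_1}_{p_1})_{\theta,p_\theta}\doteq B^{s_\theta}_{p_\theta}$. Also $(L_p,B_p^\sa)_{\theta,p}\doteq B_p^{\theta\sa}$ for $\sa>0$.
\end{itemize}

We recall what is needed of the geometry. Each $\ka\in\mathfrak K$ maps its patch $U_\ka$ onto $(-1,1)^m$ or onto the part of this cube where $x^1\ge0$. Each patch meets a bounded number of others. All derivatives of the transition maps of $M$ and $V$ are bounded uniformly. There are numbers $\rho_\ka>0$ such that $\rho/\rho_\ka$ and $\rho_\ka/\rho$ have uniformly bounded derivatives of every order in the chart $\ka$. Lastly, there are $\pi_\ka,\chi_\ka\in C_c^\infty(U_\ka,[0,1])$, likewise with uniformly bounded derivatives, such that $\sum\pi_\ka^2=1$ and $\chi_\ka=1$ on $\operatorname{supp}\pi_\ka$. We use the same symbols for their local representations and their boundary values.

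For a time-dependent section $u$ let $u_\ka(x,t)$ be its representation in the chart $\ka$ at time $\rho_\ka^\mu t$, and let $v\mapsto v^\ka$ be the inverse operation. Put
\[
w_\ka:=\rho_\ka^{\lambda+(m+\mu)/p},\qquad \hat u_\ka:=(\chi_\ka u)_\ka,\qquad \varphi u:=\bigl((\pi_\ka u)_\ka\bigr)_{\ka\in\mathfrak K},\qquad \psi(v_\ka):=\sum_\ka\pi_\ka (v_\ka)^\ka .
\]
Thus $\psi\varphi=\mathrm{id}$. The local functions live on $\R^m\times J$ or, for boundary charts, on $\R^+\times\R^{m-1}\times J$. We write $\ell_{p,w}(Z)$ for the families with $\sum w_\ka^p\|v_\ka\|_Z^p<\infty$. For $s\in\R$,
\[
X^s=\F_p^{s,\lambda}\text{ is the space of distribution sections $u$ with }\varphi u\in\ell_{p,w}(\F_p^s).
\]
If $s>-1+1/p$, this is the space $\F_p^{s/\vec r,(\lambda,\mu)}(J,V)$ of \cite{A12}, by Theorem~9.3 there.

The transition operators $v\mapsto(\chi_{\tilde\ka}\chi_\ka v^\ka)_{\tilde\ka}$ are uniformly bounded on $\F_p^s$ (cf.\ \cite[Lemma~13.3]{A12}). For $H_p^{jr}$ this is the chain rule. For $H_p^{-jr}$, the dual of the closure in $H_{p'}^{jr}$ of the test functions on the interior, it follows by duality. The other cases follow from (E3). Since $w_\ka$ and $w_{\tilde\ka}$ are comparable for overlapping patches,
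\begin{equation}\label{loc}
\psi\in\cL\bigl(\ell_{p,w}(\F_p^s),X^s\bigr),\qquad \bigl(u\mapsto(\hat u_\ka)\bigr)\in\cL\bigl(X^s,\ell_{p,w}(\F_p^s)\bigr).
\end{equation}
In particular, $\psi$ is a retraction. By \cite[Theorem~1.18.1]{Tr}, the first two formulas of (E3) therefore hold for $\F_p^{s,\lambda}$, with $\lambda_\theta:=(1-\theta)\lambda_0+\theta\lambda_1$.

We consider two \emph{faces} of the cylinder. In each case we split the local coordinates into a normal variable $y$ of weight $a$ and the remaining variables $z\in\D'$.
\begin{itemize}
\item For the lateral face $\Sigma:=\Gamma\times J$ we use the charts meeting $\Gamma$, and $y=x^1$, $z=(x',t)$, $a=1$.
\item For the initial face $M_0:=M\times\{0\}$, if $J=\R^+$, we use all charts, and $y=t$, $z=x$, $a=r$.
\end{itemize}
The Besov spaces $B^\sa(\Sigma)$ and $B^\sa(M_0)$ are defined by $\varphi g\in\ell_{p,w}(B_p^\sa(\D'))$, with the same weights $w_\ka$. The analogue of \eqref{loc} holds for them.

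The initial operators are $\C_ju:=\rho^{\mu j}\pl_t^ju|_{t=0}$ for $0\le j\le\ell$. The boundary operators $\B_0,\dots,\B_N$ have orders $r_0<\dots<r_N$. They take values in uniformly regular bundles of positive rank over $\Gamma$, and locally
\[
(\B_iu)_\ka=\sum_{|\al|\le r_i}b_{i,\ka,\al}(x',t)\,\ga\pl_x^\al u_\ka ,
\]
with uniformly bounded measurable coefficients. Let $b_{i,\ka}$ be the coefficient of $\ga\pl_y^{r_i}$. The system is \emph{normal} if the $b_{i,\ka}$ have uniformly bounded measurable right inverses $b^c_{i,\ka}$, which we then fix. It is \emph{$(\bar s,p)$-admissible} if it is normal, $\bar s>r_N+1/p$, and
\begin{equation}\label{adm}
\chi_\ka b_{i,\ka,\al}\text{ and }\chi_\ka b^c_{i,\ka}\text{ are multipliers of }B_p^{\bar s-r_i-1/p}(\D'),\text{ uniformly in }\ka .
\end{equation}
By (E3), \eqref{adm} then holds with $\bar s$ replaced by any $s\in(r_i+1/p,\bar s]$.

\begin{remarks}\label{rem-H}
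(a) Let $B^\varsigma_\infty$ be the anisotropic H\"older--Zygmund space. Suppose that
\begin{equation}\label{hol}
\text{the $b_{i,\ka,\al}$ are bounded in $B_\infty^{\varsigma_i}\bigl((-1,1)^{m-1}\times J\bigr)$ for some }\varsigma_i>\bar s-r_i-1/p .
\end{equation}
Then a normal system is admissible if we take $b^c=b^*(bb^*)^{-1}$. Indeed, $b^c$ has the same regularity as $b$, and \cite[Theorem~13.1(iii)]{A12} applies.

(b) The operators of \cite[Section~20]{A12}, multiplied by $\rho^{\lambda_i+r_i}$, are of the above form. They satisfy \eqref{hol} with $\varsigma_i=\bar s-r_i$. This factor, like the factor $\rho^{\mu j}$ in $\C_j$, only serves to give all trace spaces the same weights.
\end{remarks}

We arrange the operators in the list
\[
\vec\B=(\A_1,\dots,\A_I):=(\C_0,\dots,\C_\ell,\B_0,\dots,\B_N).
\]
Either group may be absent, and the first one is absent if $J=\R$. A member $\A$ of the list has a face, an order $k$, and a \emph{critical value} $s_\A:=a(k+1/p)$. We denote its coefficients by $b_{\ka,\al}$, where $\nu\cdot\al\le ak$, and the coefficient of $\ga\pl_y^k$ by $b_\ka$. The only coefficient of $\C_j$ is $(\rho/\rho_\ka)^{\mu j}$, so the initial operators satisfy \eqref{adm} for all orders of smoothness. For $s>s_\A$ and $u\in X^s$,
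\begin{equation}\label{Aloc}
(\varphi\A u)_\ka=\pi_\ka\sum_\al b_{\ka,\al}\,\ga\pl^\al\hat u_\ka ,
\end{equation}
and $\varphi\A\in\cL(X^s,\ell_{p,w}(L_p))$. For $s=s_\A$ we set
\[
[\A u]^p:=\sum_\ka w_\ka^p\int_0^1\Bigl\|\pi_\ka\sum_\al b_{\ka,\al}\,\pl^\al\hat u_\ka(y,\cdot)\Bigr\|_p^p\,\frac{dy}y ,
\]
where $\pi_\ka$ and $b_{\ka,\al}$ are evaluated on the face. Then
\[
X_\A^s:=\begin{cases}X^s,&s<s_\A,\\ \{\,u\in X^s\ ;\ [\A u]<\infty\,\},&s=s_\A,\\ \{\,u\in X^s\ ;\ \A u=0\,\},&s>s_\A.\end{cases}
\]
In the middle case $[\A u]$ is added to the norm. The space attached to several operators is the intersection. We write $X^s_{[\iota]}$ for the space attached to $\A_1,\dots,\A_\iota$, so that $X^s_{[0]}=X^s$. Finally, $\F^{s,\lambda}_{p,\vec\B}:=X^s_{[I]}$.

\section{Estimates in Model Domains}\label{sec-M}

Fix $\phi\in\mathcal S(\R)$ with support in $(-\infty,0]$ and integral $1$, all of whose higher moments vanish (V.S.~Rychkov \cite[Section~4]{Ry}). With $\Phi:=\phi\otimes\dots\otimes\phi$ put
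\[
S_nv:=(\det\delta_n)(\Phi\circ\delta_n)*v,\qquad D_n:=S_n-S_{n-1},\qquad n\ge0,\quad S_{-1}:=0 .
\]
The values of $S_nv$ on $\D$ depend only on the restriction of $v$ to the interior of $\D$. Hence $S_n$ acts on every model domain, and it commutes with derivatives.

We write $(f_n)\in\ell_p^\tau$ if $(2^{n\tau}\|f_n\|_p)\in\ell_p$, and similarly for sequences of numbers. When the sequence is built from a function $v$, this statement includes a bound by $c\|v\|$. By Young's inequality, the partial sums of such a sequence belong to $\ell_p^\tau$ if $\tau<0$, and its tails do if $\tau>0$.

\begin{lemma}\label{lem-U}
For $s\in\R$ and $v\in\F_p^s(\D)$ there is $U\in L_p(\R^d)$ with $\|U\|_p\le c\|v\|$ and
\[
|\pl^\al D_nv(\xi)|\le c(\al)\,2^{n(\nu\cdot\al-s)}U(\xi'),\qquad \xi,\xi'\in\D,\quad|\delta_n(\xi-\xi')|_\infty\le1 .
\]
If $\F=B$, then also $(\pl^\al D_nv)\in\ell_p^{s-\nu\cdot\al}$.
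\end{lemma}

\begin{proof}
Extend $v$ to $\R^d$. Write $v_i:=\eta_i*v=\tilde\eta_i*v_i$, where $(\tilde\eta_i)$ is a family of the same kind with slightly larger spectra. For positive indices, all moments of $\tilde\eta_i$ and of the kernel of $D_n$ vanish. So Taylor's formula gives, for every $L$,
\[
|\pl^\al D_n\tilde\eta_i(\xi)|\le c(\al,L)\,2^{n\nu\cdot\al-L|n-i|}(\det\delta_n)(1+|\delta_n\xi|)^{-d-1}.
\]
Take $L>|s|$ and use $\pl^\al D_nv=\sum_i(\pl^\al D_n\tilde\eta_i)*v_i$. The first claim follows with $U$ the strong maximal function of $\sup_i2^{is}|v_i|$, which lies in $L_p$ by (E1). The second follows from Young's inequality.
\end{proof}

From now on $\D=\R^+\times\D'$, with points $(y,z)$ and $y$ of weight $a$. We put
\[
\ga_nv:=(S_nv)(0,\cdot),\qquad I_n:=(2^{-a(n+1)},2^{-an}).
\]
The use of the disjoint layers $I_n$ goes back to the trace theorem of M.~Frazier and B.~Jawerth \cite{FJ}.

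\begin{lemma}\label{lem-tr}
Let $v\in\F_p^s(\D)$ and $\tau:=s-a/p$.
\begin{itemize}
\item[\rm(i)] If $\tau<0$, then $(\ga_nv)\in\ell_p^\tau$.
\item[\rm(ii)] If $\tau>0$, then $(\ga_nv-\ga v)\in\ell_p^\tau$.
\item[\rm(iii)] If $k\in\mathbb N$ and $0<s<a(k+1+1/p)$, then
\[
\sum_n2^{nsp}\int_{I_n}\Bigl\|v(y,\cdot)-\sum_{j\le k}\frac{y^j}{j!}\,\ga_n\pl_y^jv\Bigr\|_p^p\,dy\le c\|v\|^p .
\]
In particular, $\sum_n\int_{I_n}\|v(y,\cdot)-\ga_nv\|_p^p\,dy/y\le c\|v\|^p$ if $\tau=0$.
\end{itemize}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem-U} with $\xi=(y,z)$ and $\xi'=(y',z)$, and average the $p$-th power over $y'\in I_n$. As the $I_n$ are disjoint,
\begin{equation}\label{lay}
\Bigl(\sup_{0\le y\le2^{-an}}\|\pl^\al D_nv(y,\cdot)\|_p\Bigr)_n\in\ell_p^{\tau-\nu\cdot\al}.
\end{equation}
Taking partial sums we get (i). Taking tails we get (ii), since $\lim\ga_nv$ depends continuously on $v$ and equals $\ga v$ for test functions.

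In (iii) we have $|v-S_nv|\le\sum_{i>n}|D_iv|\le c2^{-ns}U$ almost everywhere. So we may replace $v(y,\cdot)$ by $S_nv(y,\cdot)$. For $y\in I_n$ the resulting Taylor remainder has $L_p$ norm at most
\[
2^{-an(k+1)}\sum_{i\le n}\ \sup_{0\le y'\le2^{-ai}}\|\pl_y^{k+1}D_iv(y',\cdot)\|_p .
\]
By \eqref{lay} and $\tau<a(k+1)$, this sequence belongs to $\ell_p^\tau$. As $|I_n|\le2^{-an}$, the claim follows.
\end{proof}

The next lemma is applied on the lateral face, with $t$ as normal variable. The corresponding operators $\ga$ and $\ga_n$ are denoted by $\ga^t$ and $\ga^t_n$.

\begin{lemma}\label{lem-0}
Let $\sa>0$ and $\sa^*:=\min\{\sa,r(\ell+1)\}$. For $f\in B_p^\sa(\R^{m-1}\times\R^+)$ the following are equivalent.
\begin{itemize}
\item[\rm(a)] $t^{-\sa^*/r}f\in L_p$.
\item[\rm(b)] $(\ga^t_n\pl_t^jf)\in\ell_p^{\sa-r(j+1/p)}$ for $0\le j\le\ell$.
\item[\rm(c)] For $0\le j\le\ell$: \ $\ga^t\pl_t^jf=0$ if $\sa>r(j+1/p)$, and $t^{-1/p}\pl_t^jf\in L_p$ if $\sa=r(j+1/p)$.
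\end{itemize}
Adding the respective norms to that of $B_p^\sa$ yields equivalent norms.
\end{lemma}

\begin{proof}
Lemma~\ref{lem-tr}, applied to $\pl_t^jf$, shows that (b) and (c) are equivalent. Note for this that a nonzero constant sequence does not belong to $\ell_p^\tau$ if $\tau>0$.

Next apply Lemma~\ref{lem-tr}(iii) with $s=\sa^*$ and $k=\ell$. By scaling and the equivalence of norms on polynomials, the norm in $L_p(\R^{m-1}\times I_n)$ of the Taylor polynomial is comparable with $\sum_j2^{-nr(j+1/p)}\|\ga_n^t\pl_t^jf\|_p$. Hence (a) is equivalent to (b) with $\sa^*$ in place of $\sa$. If $\sa^*<\sa$, then (c) is the same condition for $\sa^*$ and for $\sa$.
\end{proof}

We denote the space so described by $B^\sa_{p,0}$. By (a),
\begin{equation}\label{mult}
\text{every bounded multiplier of $B_p^\sa$ is a multiplier of }B^\sa_{p,0}.
\end{equation}

\begin{lemma}\label{lem-cor}
If $v\in\F_p^{(1+r)/p}(\R^+\times\R^{m-1}\times\R^+)$, then
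\[
\int_0^1\|v(0,\cdot,y^r)-v(y,\cdot,0)\|_p^p\,\frac{dy}y\le c\|v\|^p .
\]
\end{lemma}

\begin{proof}
Let $I_n=(2^{-n-1},2^{-n})$, and let $\varepsilon_{i,n}$ be the $L_p$ norm of $U$ over the set where $y\in I_i$ and $t^{1/r}\in I_n$. Then $\sum\varepsilon_{i,n}^p\le c\|v\|^p$. By Lemma~\ref{lem-tr}(ii), both traces of $v$ are the sums of the traces of the $D_iv$.

We estimate $D_iv(0,\cdot,y^r)-D_iv(y,\cdot,0)$ in $L_p(I_n,dy/y;L_p)$. If $i\le n$, then the mean value theorem and Lemma~\ref{lem-U}, averaged over $y'\in I_i$ and $t'^{1/r}\in I_i$, give the bound $c2^{i-n}\varepsilon_{i,i}$. If $i>n$, we treat the two terms separately. We average over $y'\in I_i$ for the first and over $t'^{1/r}\in I_i$ for the second. This gives the bound
\[
c\,2^{(n-i)r/p}\varepsilon_{i,n}+c\,2^{(n-i)/p}\varepsilon_{n,i}.
\]
The sum of these bounds over $i$ belongs to $\ell_p$ as a function of $n$.
\end{proof}

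For an integer $L$ and $f\in W_p^L(\D')$ put $|f|_n:=\sum_{|\beta|\le L}2^{-n\nu'\cdot\beta}\|\pl^\beta f\|_p$. Here $\nu'$ is the weight vector of $\D'$.

\begin{lemma}\label{lem-syn}
Let $\vartheta\in C_c^\infty(\R)$ and $L>|s|+2$. Then
\[
\Bigl\|\sum_n\vartheta(2^{an}y)f_n(z)\Bigr\|_{\F_p^s(\D)}\le c\,\bigl\|(2^{n(s-a/p)}|f_n|_n)\bigr\|_{\ell_p},
\]
and the series converges in norm whenever the right side is finite.
\end{lemma}

\begin{proof}
It suffices to consider finite sums. Extend $f_n$ to $\R^{d-1}$ by higher order reflection, which increases $|f_n|_n$ by a fixed factor at most. Change $\vartheta$ on $y<0$ so that $\vartheta=\Theta^{(L)}$ with $\Theta\in C_c^\infty(\R)$. For $v_n:=\vartheta(2^{an}y)f_n(z)$ we claim that
\[
\|(\eta_i*v_n)(y,\cdot)\|_p\le c\,2^{-(L-2)|i-n|}\,|f_n|_n\,(1+2^{an}|y|)^{-2}.
\]
If $i>n$, write $\eta_i=\sum_j2^{-i\nu_jL}\pl_j^L\eta_i^{(j)}$, where the $\eta_i^{(j)}$ are normalized dilates of Schwartz functions, and move the derivatives to $v_n$. If $i\le n$, write $v_n=2^{-anL}\pl_y^L(\Theta(2^{an}y)f_n)$ and move the derivatives to $\eta_i$. This gives the bound $c2^{-aL(n-i)}|f_n|_n(1+2^{ai}|y|)^{-2}$. The claim follows in both cases.

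By Minkowski's inequality, the norm of $\sum v_n$ in $F^s_{p,1}$ is therefore at most the $L_p(\R)$ norm of $c\sum_n2^{ns}|f_n|_n(1+2^{an}|y|)^{-2}$. The contribution of the set $2^{-a(j+1)}<|y|\le2^{-aj}$, $j\in\mathbb Z$, is bounded by
\[
c\sum_n2^{n(s-a/p)}|f_n|_n\cdot2^{a(n-j)/p}\min\{1,2^{2a(j-n)}\}.
\]
This is a convolution with a summable sequence. Now (E1) completes the proof.
\end{proof}

\section{Approximate Traces}\label{sec-T}

In this section $\A$ is a member of the list, and only the boundedness of its coefficients is used. Its \emph{approximate trace} is the family $Tu=(T_{\ka,n}u)$ given by
\[
T_{\ka,n}u:=\pi_\ka\sum_\al b_{\ka,\al}\,\ga_n\pl^\al\hat u_\ka .
\]
It is defined for $u\in X^s$ whatever the value of $s$, and each $T_{\ka,n}$ is continuous into $L_p$. Let $Y^s$ be the space of families $f=(f_{\ka,n})$ in $L_p(\D')$ such that
\[
\|f\|_{Y^s}^p:=\sum_{\ka,n}w_\ka^p\,2^{np(s-s_\A)}\|f_{\ka,n}\|_p^p<\infty .
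\]
This is a weighted $L_p$ space, and the logarithm of its weight is affine in $(s,1/p,\lambda)$. Hence \cite[Section~1.18]{Tr}, with the parameters displayed,
\begin{equation}\label{Yint}
[Y^{s_0,\lambda_0}_{p_0},Y^{s_1,\lambda_1}_{p_1}]_\theta\doteq Y^{s_\theta,\lambda_\theta}_{p_\theta}\doteq(Y^{s_0,\lambda_0}_{p_0},Y^{s_1,\lambda_1}_{p_1})_{\theta,p_\theta}.
\end{equation}
Below, $\varphi g$ is also regarded as a family which does not depend on $n$.

\begin{proposition}\label{pro-T}
For every $s\in\R$,
\[
X^s_\A=\{\,u\in X^s\ ;\ Tu\in Y^s\,\},
\]
and $\|u\|_{X^s}+\|Tu\|_{Y^s}$ is an equivalent norm. If $s>s_\A$, then $T-\varphi\A\in\cL(X^s,Y^s)$.
\end{proposition}

\begin{proof}
We have $\pl^\al\hat u_\ka\in\F_p^{s-ak}$. Apply Lemma~\ref{lem-tr} to these functions, with $\tau=s-s_\A$. Multiply by $\pi_\ka b_{\ka,\al}$ and sum over $\al$ and $\ka$, using \eqref{loc}.

For $s<s_\A$ we get $T\in\cL(X^s,Y^s)$. For $s>s_\A$ we get the last assertion from \eqref{Aloc}; then $Tu\in Y^s$ iff $\A u=0$. For $s=s_\A$ note that $\int_{I_n}dy/y=a\log2$. Hence $[\A u]$ and $(a\log2)^{1/p}\|Tu\|_{Y^s}$ differ by at most $c\|u\|_{X^s}$.
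\end{proof}

In particular, $X^s_\A$ is complete. The next lemma allows us to avoid all direct estimates at the critical value.

\begin{lemma}\label{lem-crit}
Let $s_-<s_+$, $0<\theta<1$, and $s_\A=(1-\theta)s_-+\theta s_+$. Suppose $(Z_-,Z_+)$ is an interpolation couple and $\Lambda$ is a linear map with $\Lambda\in\cL(Z_\pm,X_\A^{s_\pm})$. Then $\Lambda\in\cL([Z_-,Z_+]_\theta,X_\A^{s_\A})$.
\end{lemma}

\begin{proof}
Interpolate $\Lambda\colon Z_\pm\to X^{s_\pm}$ and $T\Lambda\colon Z_\pm\to Y^{s_\pm}$, and use Proposition~\ref{pro-T}.
\end{proof}

\section{Extension Operators}\label{sec-E}

In this section $\B$ is $(\bar s,p)$-admissible and $\A=\A_\iota$ has order $k$. If $\A$ is an initial operator, then we read $\bar s$ as $\infty$. We speak of the \emph{corner case} if $\A$ is one of the $\B_i$ and initial operators are present.

For $s>s_\A$ put $\sa:=s-s_\A$. In the corner case let $\mathbb B^\sa:=B^\sa_{p,0}$, and otherwise let $\mathbb B^\sa:=B_p^\sa(\D')$. Then $\pl_\A X^s$ is the space of sections $g$ over the face with $\varphi g\in\ell_{p,w}(\mathbb B^\sa)$. In the corner case we also denote it by $B_0^\sa(\Sigma)$.

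\begin{lemma}\label{lem-A}
Let $s_\A<s\le\bar s$. Then $\A$ maps $X^s$ continuously into the Besov space of order $\sa$ on its face. In the corner case, $\A\in\cL(X^s_\C,B_0^\sa(\Sigma))$.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{Aloc}, (E2), and \eqref{adm}. For the second it suffices, by \eqref{mult}, to verify condition (c) of Lemma~\ref{lem-0} for $\ga\pl_x^\al\hat u_\ka$, with bound $c\|\hat u_\ka\|$.

Let $j\le\ell$ and $\sa\ge r(j+1/p)$. Then $s>r(j+1/p)$, so $\C_ju=0$. Hence $v:=\pl_x^\al\pl_t^j\hat u_\ka$ has initial trace zero. It belongs to $\F_p^{\sa-rj+1/p}$. If $\sa>r(j+1/p)$, then $\ga^t\ga v=\ga\ga^tv=0$, since the two iterated traces are continuous and agree on test functions. If $\sa=r(j+1/p)$, then Lemma~\ref{lem-cor} gives $t^{-1/p}\ga v\in L_p$.
\end{proof}

Fix $\zeta\in C_c^\infty(-1,1)$ with $\zeta=1$ on $[-1/2,1/2]$. We define smoothing operators on $\D'$. Outside the corner case $P_n:=S_n$, and in the corner case
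\[
P_nf:=S_nf-\sum_{j\le\ell}\frac{t^j}{j!}\,\zeta(2^{rn}t)\,\ga_n^t\pl_t^jf .
\]
Put $P_{-1}:=0$. Choose $L>|s|+\ell+3$; this number enters the estimates only. Let $W_n$ be $W_p^L(\D')$ with the norm $|\cdot|_n$. In the corner case its elements are required, in addition, to satisfy $\ga^t\pl_t^jf=0$ for $j\le\ell$.

\begin{lemma}\label{lem-P}
The maps $P_n\colon L_p\to W_n$ are uniformly bounded. If $0<\sa<L$ and $f\in\mathbb B^\sa$, then $\bigl(|(P_n-P_{n-1})f|_n\bigr)\in\ell_p^\sa$, and $P_nf\to f$ in $L_p$.
\end{lemma}

\begin{proof}
For $S_n$ these estimates follow from Young's inequality and Lemma~\ref{lem-U}. Consider the corner case. Clearly $\ga^t\pl_t^jP_nf=0$ for $j\le\ell$. Estimating the intermediate $x'$-derivatives by those of orders $0$ and $L$, we find
\[
|S_nf-P_nf|_n\le c\sum_{j\le\ell}\ \sum_{|\beta|\in\{0,L\}}2^{-n(r(j+1/p)+|\beta|)}\|\ga_n^t\pl_{x'}^\beta\pl_t^jf\|_p .
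\]
The right side is at most $c\|f\|_p$, by H\"older's inequality in $t$ and Young's inequality in $x'$. If $f\in\mathbb B^\sa$, then it belongs to $\ell_p^\sa$. For $\beta=0$ this is Lemma~\ref{lem-0}(b), and for $|\beta|=L>\sa$ it is Lemma~\ref{lem-tr}(i). Since $|\cdot|_n\le|\cdot|_{n-1}$, the assertions follow.
\end{proof}

Put $e_n(y):=\zeta(2^{an}y)\,y^k/k!$. For an arbitrary family $f=(f_{\ka,n})$ in $L_p(\D')$ define
\begin{equation}\label{Edef}
Ef:=\psi\Bigl(\sum_{n\ge0}(e_n-e_{n+1})\,P_n(\chi_\ka b^c_\ka f_{\ka,n})\Bigr)_\ka,\qquad \E g:=E(\varphi g).
\end{equation}
Charts not belonging to the face contribute zero. The sums are locally finite in the interior of the cylinder, so $Ef$ is defined without any growth condition. The operator $\E$ is a variant of the usual dyadic extension operator (cf.\ \cite{JS}).

\begin{proposition}\label{pro-E}\leavevmode
\begin{itemize}
\item[\rm(i)] $E\in\cL(Y^s,X^s_{[\iota]})$ for every $s\in\R$.
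\item[\rm(ii)] If $s_\A<s\le\bar s$, then $\E\in\cL(\pl_\A X^s,X^s_{[\iota-1]})$ and $\A\E=\mathrm{id}$.
\item[\rm(iii)] If, in {\rm(ii)}, $\A=\C_j$, then $\C_{j'}\E=0$ for all $j'\ne j$ with $r(j'+1/p)<s$.
\end{itemize}
\end{proposition}

\begin{proof}
(1) For $|s'|<L-2$ let $Z^{s'}$ be defined like $Y^{s'}$, but with $f_{\ka,n}\in W_n$ and with $|f_{\ka,n}|_n$ in place of the $L_p$ norm. Only the weights depend on $s'$, so these spaces form a complex interpolation scale. For $\vartheta\in C_c^\infty(\R)$ put
\[
\Xi_\vartheta f:=\psi\Bigl(\sum_n2^{-ank}\vartheta(2^{an}y)f_{\ka,n}\Bigr)_\ka .
\]
By Lemma~\ref{lem-syn} and \eqref{loc}, $\Xi_\vartheta\in\cL(Z^{s'},X^{s'})$, and the double series converges in norm.

Suppose a member $\A'$ of the list annihilates every single term of this series. Then
\begin{equation}\label{Xi}
\Xi_\vartheta\in\cL(Z^{s'},X^{s'}_{\A'}),\qquad|s'|<L-2 .
\end{equation}
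This is trivial for $s'<s_{\A'}$. It holds by continuity for $s'>s_{\A'}$, and therefore by Lemma~\ref{lem-crit} for $s'=s_{\A'}$.

(2) Let $\vartheta_0(y):=\zeta(y)y^k/k!$ and $\vartheta_1(y):=(\zeta(y)-\zeta(2^ay))y^k/k!$. They produce the factors $e_n$ and $e_n-e_{n+1}$, respectively. In both cases the terms of $\Xi_\vartheta f$ are annihilated by $\A_1,\dots,\A_{\iota-1}$. Indeed, a preceding operator on the same face has order less than $k$, whereas the terms vanish to order $k$ there. A preceding operator on the other face occurs only in the corner case. It annihilates the terms by the definition of $W_n$, because $\pi_\ka$ does not depend on $t$. For $\vartheta_1$ the terms vanish near the face, so $\A_\iota$ annihilates them too.

By Lemma~\ref{lem-P}, $f\mapsto(P_n(\chi_\ka b_\ka^cf_{\ka,n}))$ is continuous from $Y^s$ into $Z^s$. Thus (i) follows from \eqref{Xi}.

(3) Let $g\in\pl_\A X^s$ and $f_\ka:=\chi_\ka b_\ka^c(\pi_\ka g)_\ka$. Then $(f_\ka)\in\ell_{p,w}(\mathbb B^\sa)$ by \eqref{adm} and \eqref{mult}. Summation by parts in \eqref{Edef} gives
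\[
\E g=\Xi_{\vartheta_0}\bigl((P_n-P_{n-1})f_\ka\bigr)_{\ka,n}.
\]
The argument belongs to $Z^s$ by Lemma~\ref{lem-P}. So the continuity in (ii) follows from \eqref{Xi} and step (2).

Near the face $e_n=y^k/k!$. Hence $\A$ maps the term with index $(\ka,n)$ to the section represented by $\pi_\ka b_\ka(P_n-P_{n-1})f_\ka$. The sum over $n$ is $\pi_\ka b_\ka f_\ka=(\pi_\ka^2g)_\ka$, and the sum over $\ka$ is $g$. If $\A=\C_j$, then $\C_{j'}$ annihilates every term for $j'\ne j$. This proves (iii).
\end{proof}

\section{The Universal Retraction Theorem}\label{sec-R}

We attach the index $\iota$ to the objects $T$, $Y^s$, $E$, and $\E$ belonging to $\A_\iota$. Put $Q_\iota:=\mathrm{id}-E_\iota T_\iota$, and define $R_0u:=u$ and
\[
R_\iota(u,f_1,\dots,f_\iota):=Q_\iota R_{\iota-1}(u,f_1,\dots,f_{\iota-1})+E_\iota f_\iota,\qquad R^c_\iota u:=(u,T_1u,\dots,T_\iota u).
\]
None of these maps depends on $\F$, $s$, $p$, or $\lambda$. Since $Q_\iota u+E_\iota T_\iota u=u$, induction gives the algebraic identity
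\begin{equation}\label{RRc}
R_\iota R_\iota^cu=u .
\end{equation}

\begin{theorem}\label{thm-R}
Suppose $\B$ is $(\bar s,p)$-admissible and $-\infty<s\le\bar s$. Then $R:=R_I$ is a retraction
\[
\text{from }\ \F_p^{s,\lambda}\times Y_1^s\times\dots\times Y_I^s\ \text{ onto }\ \F^{s,\lambda}_{p,\vec\B},
\]
and $R^c:=R_I^c$ is a coretraction. If no boundary operators are present, this holds for all $s\in\R$.
\end{theorem}

\begin{proof}
We prove the corresponding statement for $R_\iota$ and $X^s_{[\iota]}$ by induction on $\iota$. As long as $\A_\iota$ is an initial operator we prove it for all real $s$, reading $\bar s$ as $\infty$. The case $\iota=0$ is trivial.

The continuity of $R_\iota^c$ is given by Proposition~\ref{pro-T}. In view of \eqref{RRc}, Proposition~\ref{pro-E}(i), and the induction hypothesis, it remains to show that
\begin{equation}\label{Q}
Q_\iota\in\cL(X^s_{[\iota-1]},X^s_{[\iota]}),\qquad s\le\bar s .
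\end{equation}
Write $\A=\A_\iota$.

(1) Let $s<s_\A$. Then $T_\iota\in\cL(X^s,Y^s_\iota)$ and $X^s_{[\iota]}=X^s_{[\iota-1]}$. So \eqref{Q} follows from Proposition~\ref{pro-E}(i).

(2) Let $s_\A<s\le\bar s$ and $u\in X^s_{[\iota-1]}$. By Proposition~\ref{pro-T}, $f:=T_\iota u-\varphi\A u$ belongs to $Y_\iota^s$, and
\[
Q_\iota u=(u-\E_\iota\A u)-E_\iota f .
\]
Lemma~\ref{lem-A} shows that $\A u\in\pl_\A X^s$. By Proposition~\ref{pro-E}(ii), the term in parentheses belongs to $X^s_{[\iota-1]}$ and is annihilated by $\A$. By Proposition~\ref{pro-E}(i), $E_\iota f\in X^s_{[\iota]}$. All these maps are continuous, so \eqref{Q} holds.

(3) Let $s=s_\A$. As $s<\bar s$, we can choose $s_\pm=s\pm\varepsilon\le\bar s$. The induction hypothesis, \eqref{Yint}, and the interpolation of retracts \cite[Theorem~1.2.4]{Tr} give
\[
[X^{s_-}_{[\iota-1]},X^{s_+}_{[\iota-1]}]_{1/2}\doteq X^s_{[\iota-1]}.
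\]
By steps (1) and (2), $Q_\iota$ is therefore continuous on this space. By Lemma~\ref{lem-crit} it maps it continuously into $X^s_\A$. This proves \eqref{Q}.
\end{proof}

\begin{remarks}
(a) Composing $R$ with $\psi$ in the first factor, we see that $\F^{s,\lambda}_{p,\vec\B}$ is a universal retract of the product of $\ell_{p,w}(\F^s_p)$ and a weighted $L_p$ space. For the empty list this is the retraction of \cite[Theorem~9.3]{A12}.

(b) If the time variable is omitted, the same proofs give this theorem and the next one for isotropic spaces on $M$. If there are no boundary operators, then $\C$ may consist of any finite set of time derivatives, because the corner case does not occur.
\end{remarks}

\section{Interpolation Theorems}\label{sec-I}

\begin{theorem}\label{thm-I}
For $j=0,1$ let $1<p_j<\infty$ and $\lambda_j\in\R$. Suppose $\B$ is $(\bar s_j,p_j)$-admissible and $-\infty<s_j\le\bar s_j$.
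\begin{itemize}
\item[\rm(i)] For every interpolation functor $\mathcal F$, the space $\mathcal F(\F^{s_0,\lambda_0}_{p_0,\vec\B},\F^{s_1,\lambda_1}_{p_1,\vec\B})$ consists of all $u\in\mathcal F(\F^{s_0,\lambda_0}_{p_0},\F^{s_1,\lambda_1}_{p_1})$ such that
\[
T_\iota u\in\mathcal F(Y^{s_0,\lambda_0}_{\iota,p_0},Y^{s_1,\lambda_1}_{\iota,p_1}),\qquad1\le\iota\le I .
\]
The sum of these norms is an equivalent norm.
\item[\rm(ii)] For every $\theta\in(0,1)$,
\[
[\F^{s_0,\lambda_0}_{p_0,\vec\B},\F^{s_1,\lambda_1}_{p_1,\vec\B}]_\theta\doteq\F^{s_\theta,\lambda_\theta}_{p_\theta,\vec\B}.
\]
If $s_0\ne s_1$ or $\F=B$, then also
\[
(\F^{s_0,\lambda_0}_{p_0,\vec\B},\F^{s_1,\lambda_1}_{p_1,\vec\B})_{\theta,p_\theta}\doteq B^{s_\theta,\lambda_\theta}_{p_\theta,\vec\B}.
\]
\end{itemize}
\end{theorem}

\begin{proof}
By Theorem~\ref{thm-R}, $R$ and $R^c$ are morphisms of the respective couples. Applying $\mathcal F$ to $R^c$ gives one inclusion in (i). Conversely, suppose $u$ satisfies the stated conditions. Then $R^cu$ belongs to the interpolation space of the two products. Hence $u=RR^cu$ belongs to the first space in (i), with the required estimate. Here \eqref{RRc} applies, since it is an algebraic identity.

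Assertion (ii) follows from (i), (E3), \eqref{Yint}, and Proposition~\ref{pro-T}. The latter needs no regularity of the coefficients at the intermediate parameters.
\end{proof}

\begin{remarks}
(a) By (ii), the space $X_\A^{s_\A}$ is an interpolation space between two spaces which are defined invariantly. Hence it does not depend on the atlas used to define $[\A u]$.

(b) Part (i) also covers the real method with an arbitrary second index $q$. Let $p$ and $\lambda$ be fixed and $s_0\ne s_1$. Then the condition on $T_\iota u$ says that the sequence $2^{n(s_\theta-s_{\A_\iota})}\|(T_{\iota,\ka,n}u)_\ka\|_{\ell_{p,w}(L_p)}$ belongs to $\ell_q$.
\end{remarks}

For fixed $p$, H\"older coefficients, $s_0>-1+1/p$, and non-exceptional $s_0$, $s_\theta$, $s_1$, statements of type (ii) are given in \cite[Section~21]{A12}. For smooth isotropic problems on compact domains and fixed $p$, part (ii) reduces to the theorems of Grisvard, Seeley, and Guidetti quoted in the introduction.

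\section{Compatibility Conditions}\label{sec-C}

In this section and the next, $J=\R^+$, both groups of operators are present, and
\begin{equation}\label{sran}
\max\{r_N+1/p,\ r(\ell+1/p)\}<s\le\bar s,\qquad\sa_i:=s-r_i-1/p .
\end{equation}
The \emph{data} are the pairs $(h,g)$ in
\[
\pl X^s:=\prod_{j\le\ell}B^{s-r(j+1/p)}(M_0)\times\prod_{i\le N}B^{\sa_i}(\Sigma).
\]
Let $\E_{\C_j}$ and $\E_{\B_i}$ be the extension operators \eqref{Edef}. By Proposition~\ref{pro-E}(ii) and (iii), $\C^ch:=\sum_j\E_{\C_j}h_j$ is a coretraction for $\C$. We call $(h,g)\in\pl X^s$ \emph{compatible} if
\begin{equation}\label{cc}
f_i:=g_i-\B_i\C^ch\in B_0^{\sa_i}(\Sigma),\qquad0\le i\le N .
\end{equation}
By Lemma~\ref{lem-0}(a) this is a single integrability condition for each $i$, namely
\[
\sum_\ka w_\ka^p\,\bigl\|t^{-\min\{\sa_i/r,\,\ell+1\}}(\pi_\ka f_i)_\ka\bigr\|_p^p<\infty .
\]
By Lemma~\ref{lem-A}, any other extension of $h$ in $X^s$ leads to the same condition. The compatible data form a Banach space $\pl_{cc}X^s\hookrightarrow\pl X^s$ with the norm $\|h\|+\sum_i\|f_i\|_{B_0^{\sa_i}(\Sigma)}$.

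\begin{theorem}\label{thm-E}
Let $\B$ be $(\bar s,p)$-admissible. For every $s$ satisfying \eqref{sran}, $\vec\B$ is a retraction from $\F_p^{s,\lambda}$ onto $\pl_{cc}X^s$. It has a coretraction which does not depend on $\F$, $s$, $p$, or $\lambda$.
\end{theorem}

\begin{proof}
(1) If $u\in X^s$, then $u-\C^c\C u\in X^s_\C$. Lemma~\ref{lem-A} shows that $\B_iu-\B_i\C^c\C u\in B_0^{\sa_i}(\Sigma)$. Hence $\vec\B\in\cL(X^s,\pl_{cc}X^s)$.

(2) Let $(h,g)$ be compatible. Following the triangular scheme of \cite[Theorem~20.3]{A12}, put
\[
v_0:=0,\qquad v_{i+1}:=v_i+\E_{\B_i}(f_i-\B_iv_i),\qquad0\le i\le N .
\]
Suppose $v_i\in X^s_\C$. Then $f_i-\B_iv_i\in B_0^{\sa_i}(\Sigma)$ by Lemma~\ref{lem-A}. Proposition~\ref{pro-E}(ii) now gives
\[
v_{i+1}\in X_\C^s,\qquad\B_iv_{i+1}=f_i,\qquad\B_{i'}v_{i+1}=\B_{i'}v_i\quad\text{for }i'<i .
\]
Consequently $u:=\C^ch+v_{N+1}$ satisfies $\C u=h$ and $\B u=g$. It depends linearly and continuously on the data, and the construction involves none of the parameters.
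\end{proof}

The map $(h,f)\mapsto u$ is a polynomial in the coefficients $b_{i,\ka,\al}$ and $b^c_{i,\ka}$. Since the coretraction is universal, the spaces $\pl_{cc}X^s$ form a complex interpolation scale.

For H\"older coefficients we can eliminate the extension $\C^ch$ from \eqref{cc}. Put $h_{\beta,\ka}:=(\rho_\ka/\rho)^{\mu\beta}(\chi_\ka h_\beta)_\ka$. For $j\le\ell$ with $s\ge s_{ij}$ define the \emph{defect}
\[
d_{ij,\ka}(y):=\pl_t^j(\pi_\ka g_i)_\ka(\cdot,y^r)-\pi_\ka\sum_{\beta\le j}\ \sum_{|\al|\le r_i}\binom j\beta(\pl_t^{j-\beta}b_{i,\ka,\al})(\cdot,0)\,(\pl_x^\al h_{\beta,\ka})(y,\cdot).
\]
It is a function of $y$ with values in $L_p(\R^{m-1})$. As before, $\pi_\ka$ is evaluated on $\Gamma$.

\begin{theorem}\label{thm-CC}
Suppose \eqref{hol} and \eqref{sran} hold. Then $(h,g)\in\pl X^s$ is compatible iff, for all $i\le N$ and $j\le\ell$,
\begin{align}
&d_{ij,\ka}(0)=0\quad\text{for all }\ka&&\text{if }s>s_{ij},\label{cc1}\\
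&\sum_\ka w_\ka^p\int_0^1\|d_{ij,\ka}(y)\|_p^p\,\frac{dy}y<\infty&&\text{if }s=s_{ij}.\label{cc2}
\end{align}
Adding the $p$-th roots of the sums \eqref{cc2} to the norm of $\pl X^s$ gives an equivalent norm for $\pl_{cc}X^s$.
\end{theorem}

\begin{proof}
Let $u:=\C^ch$ and $v_{\al\beta}:=\pl_x^\al\pl_t^\beta\hat u_\ka$. Then $v_{\al\beta}\in\F_p^{s-r_i-rj}$ for $\beta\le j$, and its initial trace is $\pl_x^\al h_{\beta,\ka}$. Put $A_{\al\beta}:=\binom j\beta\pi_\ka\pl_t^{j-\beta}b_{i,\ka,\al}$. Since $\varsigma_i>\sa_i\ge r(j+1/p)$, these functions are uniformly bounded, and
\[
|A_{\al\beta}(x',t)-A_{\al\beta}(x',0)|\le c\,t^{1/p}.
\]
By Leibniz' rule, $d_{ij,\ka}(y)-\pl_t^j(\pi_\ka f_i)_\ka(\cdot,y^r)$ equals
\[
\sum_{\al,\beta}\bigl(A_{\al\beta}(\cdot,y^r)-A_{\al\beta}(\cdot,0)\bigr)v_{\al\beta}(0,\cdot,y^r)+\sum_{\al,\beta}A_{\al\beta}(\cdot,0)\bigl(v_{\al\beta}(0,\cdot,y^r)-v_{\al\beta}(y,\cdot,0)\bigr).
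\]
If $s>s_{ij}$, this vanishes at $y=0$, because the iterated traces of $v_{\al\beta}$ agree. If $s=s_{ij}$, its norm in $L_p((0,1),dy/y;L_p)$ is at most $c\|\hat u_\ka\|_{\F_p^s}$. For the first sum this follows from $\ga v_{\al\beta}\in L_p$, and for the second from Lemma~\ref{lem-cor}.

Hence \eqref{cc1} and \eqref{cc2} are equivalent to the conditions of Lemma~\ref{lem-0}(c) for $\varphi f_i$, with equivalent norms.
\end{proof}

Conditions \eqref{cc1} are the local form of those in \cite[Theorem~20.5]{A12}, where $s=s_{ij}$ is excluded. Conditions \eqref{cc2} extend the integral conditions of Grisvard \cite{G66,G67} to all $s$ and $p$, to non-smooth time-dependent coefficients, and to singular manifolds.

\section{Optimality}\label{sec-O}

We keep assumption \eqref{sran} and suppose $\Gamma\ne\emptyset$. Note that neither Lemma~\ref{lem-A} nor the definition of $\pl_{cc}X^s$ uses normality.

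\begin{theorem}\label{thm-O}\leavevmode
\begin{itemize}
\item[\rm(i)] Let $\B$ be $(\bar s,p)$-admissible. The range of $\vec\B$ is closed in $\pl X^s$ iff $s\ne s_{ij}$ for all $i\le N$ and $j\le\ell$.
\item[\rm(ii)] Let $\B$ satisfy \eqref{hol}. Then $\vec\B$ maps $\F_p^{s,\lambda}$ onto $\pl_{cc}X^s$ iff $\B$ is normal.
\end{itemize}
\end{theorem}

\begin{proof}
(1) If $s$ differs from all $s_{ij}$, then $B_0^{\sa_i}(\Sigma)$ is closed in $B^{\sa_i}(\Sigma)$ by Lemma~\ref{lem-0}(c). So the range is closed, by Theorem~\ref{thm-E}.

Let $s=s_{ij}$, that is, $\sa_i=r(j+1/p)$. Fix $\ka$ and a vector-valued test function $\omega(x')$ with $\pi_\ka\omega\ne0$. With $e_n(t):=\zeta(2^{rn}t)\,t^j/j!$ put
\[
f^{(l)}:=\omega\sum_{n=1}^l(e_n-e_{n+l+1}),\qquad l\ge1 .
\]
This function vanishes near $t=0$. By Lemma~\ref{lem-syn} its norm in $B_p^{\sa_i}$ is at most $cl^{1/p}$. On the other hand, $\pl_t^jf^{(l)}=l\omega$ for $2^{-r(l+2)}<t<2^{-rl-1}$, an interval of logarithmic length at least $\log2$.

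Take $g_i:=\pi_\ka(f^{(l)})^\ka$ and let all other data be zero. These data have norm $O(l^{1/p})$ in $\pl X^s$, but norm at least $l/c$ in $\pl_{cc}X^s$. By the open mapping theorem the range is not closed. This proves (i).

(2) In (ii), normality is sufficient by Remark~\ref{rem-H}(a) and Theorem~\ref{thm-E}. Conversely, suppose $\vec\B$ is onto. Fix $i$, write $k=r_i$ and $\sa=\sa_i$, and omit the index $i$ from the coefficients. By the open mapping theorem, every $g\in B_0^\sa(\Sigma)$ equals $\B_iu$ for some $u$ with $\|u\|_{X^s}\le c\|g\|_{B_0^\sa(\Sigma)}$.

Fix $\ka$, a unit vector $\mathsf e$ of the model fiber, and a real test function $\omega(x',t)$ supported in $\{\pi_\ka\ne0,\ t>0\}$. Let $g$ be supported in $U_\ka$ and given by
\[
g_\ka=\mathrm e^{\mathrm i\tau t}\omega\mathsf e,\qquad\tau:=2^{r(n+l)} .
\]
Here $l$ is large and fixed, and $n\to\infty$. The weighted $L_p$ part of the norm of $g$ does not depend on $\tau$. The interpolation inequality between $L_p$ and a Sobolev space gives $\|g_\ka\|_{B_p^\sa}\le c2^{(n+l)\sa}\|\omega\|_p$ for large $n$. Hence $\hat u_\ka$ has an extension $v$ to $\R^{m+1}$ with
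\[
\|v\|_{\F_p^s}\le c\,2^{(n+l)\sa}\|\omega\|_p\qquad\text{for large }n ,
\]
where $c$ is independent of $\ka$, $\omega$, $\mathsf e$, and $l$. We test the equation $(\B_iu)_\ka=g_\ka$ with $g_\ka$. Setting $A_\al:=\omega\,b_{\ka,\al}^*\mathsf e$ we obtain
\[
\|\omega\|_2^2=\sum_{|\al|\le k}\int_{\R^m}\bigl(\ga\pl_x^\al v\,\big|\,\mathrm e^{\mathrm i\tau t}A_\al\bigr)\,dz .
\]

(3) Let $A_\al^n$ be the sum of the Littlewood--Paley blocks of $A_\al$ with index at most $n$. As $A_\al$ is H\"older continuous of order $\varsigma_i$ and has compact support, $\|A_\al-A_\al^n\|_{p'}=O(2^{-n\varsigma_i})$. Since $\varsigma_i>\sa$, replacing $A_\al$ by $A_\al^n$ causes an error which tends to zero as $n\to\infty$.

Write $\al=(\al_1,\al')$ and move $\pl_{x'}^{\al'}$ to $A_\al^n$. Bernstein's inequality gives $\|\pl^{\al'}_{x'}A_\al^n\|_{p'}\le c2^{n|\al'|}\|A_\al\|_{p'}$. The spectrum of $\mathrm e^{\mathrm i\tau t}A_\al^n$ lies in an anisotropic annulus of radius comparable with $2^{n+l}$. Moreover, $\ga\pl_y^{\al_1}v\in B_p^{\sa+k-\al_1}$. Thus the term with index $\al$ is bounded by
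\[
c\,2^{-(n+l)(\sa+k-\al_1)}\|v\|_{\F_p^s}\,2^{n|\al'|}\|A_\al\|_{p'}\le c\,2^{-l(k-\al_1)}\|\omega\|_p\|A_\al\|_{p'},
\]
because $|\al'|\le k-\al_1$. Let first $n\to\infty$ and then $l\to\infty$. Only the term with $\al_1=k$ remains, so that
\[
\|\omega\|_2^2\le c\,\|\omega\|_p\,\|\omega\,b_\ka^*\mathsf e\|_{p'} .
\]

(4) Let $\omega$ run through the dilates of a fixed bump function shrinking to a point $z$. As $b_\ka$ is continuous, we get $|b_\ka^*(z)\mathsf e|\ge1/c$ wherever $\pi_\ka\ne0$. These sets cover $\Sigma$, and the leading coefficients in two charts differ by uniformly invertible factors. So the estimate holds everywhere in every chart. Hence $b_\ka^*(b_\ka b_\ka^*)^{-1}$ is a uniformly bounded right inverse of $b_\ka$, and $\B$ is normal.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{A09} H.~Amann, \emph{Anisotropic Function Spaces and Maximal Regularity for Parabolic Problems. Part~1: Function Spaces}, Matfyzpress, Prague, 2009.
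\bibitem{A12} H.~Amann, Anisotropic function spaces on singular manifolds, arXiv:1204.0606 (2012).
\bibitem{A19} H.~Amann, \emph{Linear and Quasilinear Parabolic Problems. Vol.~II: Function Spaces}, Birkh\"auser, Cham, 2019.
\bibitem{ACK} I.~Asekritova, F.~Cobos, and N.~Kruglyak, Interpolation of closed subspaces and invertibility of operators, Z.~Anal. Anwend. \textbf{34} (2015), 1--15.
\bibitem{DR} R.~Denk and F.B.~Roodenburg, Trace theory for parabolic boundary value problems with rough boundary conditions, arXiv:2512.15382 (2025).
\bibitem{FJ} M.~Frazier and B.~Jawerth, A discrete transform and decompositions of distribution spaces, J.~Funct. Anal. \textbf{93} (1990), 34--170.
\bibitem{G66} P.~Grisvard, Commutativit\'e de deux foncteurs d'interpolation et applications, J.~Math. Pures Appl. \textbf{45} (1966), 143--290.
\bibitem{G67} P.~Grisvard, Caract\'erisation de quelques espaces d'interpolation, Arch. Rational Mech. Anal. \textbf{25} (1967), 40--63.
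\bibitem{G69} P.~Grisvard, \'Equations diff\'erentielles abstraites, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{2} (1969), 311--395.
\bibitem{Gu} D.~Guidetti, On interpolation with boundary conditions, Math.~Z. \textbf{207} (1991), 439--460.
\bibitem{JS} J.~Johnsen and W.~Sickel, On the trace problem for Lizorkin--Triebel spaces with mixed norms, Math. Nachr. \textbf{281} (2008), 669--696.
\bibitem{LSU} O.A.~Ladyzhenskaya, V.A.~Solonnikov, and N.N.~Ural'ceva, \emph{Linear and Quasilinear Equations of Parabolic Type}, Amer. Math. Soc., Providence, 1968.
\bibitem{LM} J.-L.~Lions and E.~Magenes, \emph{Non-Homogeneous Boundary Value Problems and Applications~II}, Springer, Berlin, 1972.
\bibitem{Lo} J.~L\"ofstr\"om, Interpolation of boundary value problems of Neumann type on smooth domains, J.~London Math. Soc. (2) \textbf{46} (1992), 499--516.
\bibitem{LMM} V.~Los, V.~Mikhailets, and A.~Murach, Matrix parabolic problems in Sobolev spaces of generalized smoothness, arXiv:2605.03967 (2026).
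\bibitem{Ro} F.B.~Roodenburg, Complex interpolation of power-weighted Sobolev spaces with boundary conditions, arXiv:2503.14636 (2025).
\bibitem{Ry} V.S.~Rychkov, On restrictions and extensions of the Besov and Triebel--Lizorkin spaces with respect to Lipschitz domains, J.~London Math. Soc. (2) \textbf{60} (1999), 237--257.
\bibitem{Se} R.~Seeley, Interpolation in $L^p$ with boundary conditions, Studia Math. \textbf{44} (1972), 47--60.
\bibitem{Tr} H.~Triebel, \emph{Interpolation Theory, Function Spaces, Differential Operators}, North-Holland, Amsterdam, 1978.
\end{thebibliography}

\end{document}
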